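\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{tikz}
\newcommand{\bj}{\operatorname{BJ}}

\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}

\begin{document}

\title[Tangled labelings]{Counterexamples to the conjecture on tangled labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Kravitz \cite{DK} extend Sch\"utzenberger's promotion to a map which sorts an arbitrary labeling of an $n$-element poset into a linear extension in at most $n-1$ steps. They call a labeling tangled if all $n-1$ steps are needed, and they conjecture that there are never more than $(n-1)!$ tangled labelings. We disprove this conjecture. For every large $n$ there is a connected counterexample with only two minimal elements, and there is a connected poset with at least $(361/360-o(1))\,(n-1)!$ tangled labelings. The proof starts by rewriting iterated forward jeu de taquin as iterated backward jeu de taquin, as in Fischer's proof of her symmetry theorem \cite{F}.
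\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a poset with $n\ge 2$ elements. A {\it word} is a sequence of distinct elements of $P$, which we call its letters. A word is {\it sorted} if no letter stands to the left of a letter that is smaller in $P$. A {\it labeling} of $P$ is a bijection $L\colon P\to\{1,2,\dots,n\}$, and we identify it with the word $L^{-1}(1)L^{-1}(2)\cdots L^{-1}(n)$. The sorted labelings are the {\it linear extensions} of $P$.

\begin{ex}
\label{exN}
Our running example is the poset $N$ on $\{a,b,c,d\}$ with the relations $a<c$, $a<d$ and $b<d$. Its linear extensions are
$$abcd,\qquad abdc,\qquad acbd,\qquad bacd,\qquad badc.$$
\end{ex}

For a word $w=w_1w_2\cdots$ let $w\tau_i=w$ if $w_i<w_{i+1}$, and otherwise let $w\tau_i$ be $w$ with $w_i$ and $w_{i+1}$ exchanged. Products of these operators are applied from left to right. We have $\tau_i\tau_j=\tau_j\tau_i$ for $|i-j|\ge2$, and each $\tau_i$ restricts to an involution on the linear extensions. We set
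$$F_j=\tau_1\tau_2\cdots\tau_{j-1},\qquad B_j=\tau_{j-1}\cdots\tau_2\tau_1,$$
where $F_1$ and $B_1$ are the identity.

\begin{defi}[Extended promotion]
The extended promotion of a labeling $u$ of $P$ is $u\partial=uF_n$.
\end{defi}

In terms of labels this is forward jeu de taquin \cite[Proposition~2.2]{DK}. The label $1$ is repeatedly exchanged with the smallest label above it, until it reaches a maximal element. There it is replaced by $n$, and all other labels are decreased by $1$. Defant and Kravitz show that $u\partial^{n-1}$ is always a linear extension \cite[Proposition~2.7]{DK}.

\begin{defi}[Tangled labelings]
A labeling $u$ of $P$ is tangled if $u\partial^{n-2}$ is not a linear extension. We write $t(P)$ for the number of tangled labelings of $P$.
\end{defi}

\begin{ex}
\label{extangled}
The labeling $bdca$ of $N$ is tangled, since $\partial$ maps
$$bdca\mapsto bcad\mapsto cabd\mapsto abdc.$$
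\end{ex}

Defant and Kravitz prove that $t(P)=(n-1)!$ if $P$ has a unique minimal element, and more generally they compute $t(P)$ for inflated rooted forests. They conjecture \cite[Conjecture~5.1]{DK} that every poset satisfies
\begin{equation}
\label{conj}
t(P)\le (n-1)!.
\end{equation}
Hodges \cite{H} proves (\ref{conj}) for inflated rooted forests and proposes the bound $(n-r)(n-2)!$ for posets with $r$ minimal elements. Bayer, Chau, Denker, Goff, Kimble, Lee and Liang \cite{B} conjecture that at most $(n-2)!$ tangled labelings give the label $n-1$ to any prescribed element. Their conjecture implies the other two. They prove it for inflated rooted forests and for shoelace posets, and they report a computer verification for all posets with $n\le 9$.

We show that (\ref{conj}), and with it all three conjectures, fails for every large $n$. It fails as soon as two minimal elements are allowed, and in general it fails by at least a constant factor (Corollary~\ref{main}).

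Our first step follows the idea of \cite{F}, where the symmetry of a modified jeu de taquin is proved by showing that a sequence of forward slides has the same effect as a sequence of backward slides. Lemma~\ref{fb} is the corresponding statement for extended promotion. For linear extensions the identity behind it is the classical reason why evacuation is an involution, see \cite{S}. The backward slides read a labeling one letter at a time, so that a random labeling becomes a process which we can follow.

\section{The counterexamples}

Our posets are assembled from copies of $N$.

\begin{defi}
Let $K,\ell,k,m$ be positive integers and let $M\ge0$ be an integer. A block consists of
\begin{itemize}
\item $K$ disjoint copies $N_s=\{a_s,b_s,c_s,d_s\}$ of $N$, $1\le s\le K$,
\item a root $y$, which is covered by $b_1,\dots,b_K$,
\item $k$ tops for each $s$, each of which covers $c_s$ and $d_s$,
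\item $\ell k$ leaves, each of which covers $y$.
\end{itemize}
The poset $P(K,\ell,k;m,M)$ consists of $m$ disjoint blocks, a hub $z$, and $M$ further leaves. The hub is covered by these $M$ leaves and by the elements $a_s$ of all blocks. There are no other cover relations.
\end{defi}

See Figure~\ref{fig}. This poset is connected, its minimal elements are the hub and the $m$ roots, and its size is
\begin{equation}
\label{size}
n=1+M+m\,(1+4K+Kk+\ell k).
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt},xscale=1.2]
\node[v,label=below:$z$] (z) at (0,0) {};
\node[v,label=below:$y$] (y) at (2,0) {};
\node[v,label=left:$a$] (a) at (0,1) {};
\node[v,label=right:$b$] (b) at (2,1) {};
\node[v,label=left:$c$] (c) at (0,2) {};
\node[v,label=right:$d$] (d) at (2,2) {};
\node[v] (t1) at (0,3) {}; \node[v] (t2) at (2,3) {};
\node[v] (l1) at (-2.4,1) {}; \node[v] (l2) at (-1.2,1) {};
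\node[v] (r1) at (3.2,1) {}; \node[v] (r2) at (4.4,1) {};
\draw (z)--(a)--(c)--(t1)--(d)--(t2)--(c) (a)--(d)--(b)--(y);
\draw (l1)--(z)--(l2) (r1)--(y)--(r2);
\node at (1,3) {$\cdots$}; \node at (1,3.5) {$k$ tops};
\node at (-1.8,1) {$\cdots$}; \node at (-1.8,1.5) {$M$ leaves};
\node at (3.8,1) {$\cdots$}; \node at (3.8,1.5) {$\ell k$ leaves};
\end{tikzpicture}
\caption{The poset $P(1,\ell,k;1,M)$.}
\label{fig}
\end{figure}

All our counterexamples come from one estimate. To state it, set
$$G(\xi)=e^{-\xi}\Bigl(5+3\xi+\frac{\xi^2}{2}\Bigr),\qquad H(\xi)=e^{-\xi}(3+\xi)$$
and
$$\beta(K,\ell)=\frac{\int_0^\infty e^{-\ell\xi}H(\xi)G(\xi)^{K-1}\,d\xi}{\int_0^\infty e^{-\ell\xi}G(\xi)^{K}\,d\xi}.$$

\begin{theo}
\label{est}
Fix $K$ and $\ell$. There is a sequence $(\gamma_k)$ with limit $\beta(K,\ell)-\frac{43}{72}$ such that, for all $k$, $m$ and $M$, the poset $P=P(K,\ell,k;m,M)$ satisfies
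$$\frac{t(P)}{(n-2)!}\ \ge\ n-1+m\left(Kk\Bigl(\gamma_k-\frac{(k+3)^2}{M+mK}\Bigr)-4K-1\right).$$
\end{theo}

The proof is carried out in terms of backward slides.

\begin{defi}[Backward jeu de taquin]
Let $w$ be a word of length $j-1$ and let $x$ be an element that does not occur in $w$. The insertion of $x$ into $w$ is $w\leftarrow x=(wx)B_j$. For a word $u=u_1\cdots u_j$ we set
$$\bj(u)=(\cdots((u_1\leftarrow u_2)\leftarrow u_3)\cdots)\leftarrow u_j,$$
and $h(u)$ denotes the first letter of $\bj(u)$.
\end{defi}

Thus $x$ takes the place of the rightmost letter of $w$ that is smaller than $x$. The displaced letter takes the place of the nearest smaller letter on its left, and so on. The first letter that finds no smaller letter, possibly $x$ itself, is put in a new place at the front. In our running example $bac\leftarrow d=abdc$.

If $w$ is sorted, then so is $w\leftarrow x$. Indeed, letters only move to the left, and each moving letter ends up to the right of all smaller letters. Moreover $x$ ends up at the front or in the place of a smaller letter, and hence to the left of all greater letters. Therefore $\bj(u)$ is always sorted.

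\begin{lem}
\label{fb}
Let $u=u_1\cdots u_n$ be a labeling of any poset and let $1\le j\le n$. Then the first letter of $u\partial^{j-1}$ is $h(u_1\cdots u_j)$. In particular, $u$ is tangled if $h(u_1\cdots u_{n-1})>u_n$.
\end{lem}

{\it Proof.} We have $F_i=F_{i-1}\tau_{i-1}$, and $\tau_{i-1}$ commutes with $F_1,\dots,F_{i-2}$. Hence
$$F_jF_{j-1}\cdots F_2=(F_{j-1}\tau_{j-1})(F_{j-2}\tau_{j-2})\cdots(F_1\tau_1)=F_{j-1}\cdots F_2\,B_j,$$
and induction gives
\begin{equation}
\label{id}
F_jF_{j-1}\cdots F_2=B_2B_3\cdots B_j.
\end{equation}
For every labeling $v$ the words $v\partial$ and $(v_1\cdots v_i)F_i$ agree in their first $i-1$ letters, because $\tau_i,\dots,\tau_{n-1}$ do not touch these positions. Using this for $i=j,j-1,\dots,2$ we see that $u\partial^{j-1}$ has the same first letter as $(u_1\cdots u_j)F_j\cdots F_2$. By (\ref{id}) the latter word is $\bj(u_1\cdots u_j)$.

If $h(u_1\cdots u_{n-1})>u_n$, then $u\partial^{n-2}$ begins with an element that is not minimal, so it is not a linear extension. \qed

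\medskip

In Example~\ref{extangled} the successive insertions give $b$, $bd$, $cbd$, $acbd$. These words have the same first letters as the four labelings displayed there.

Let $I$ be a lower order ideal and $w$ a sorted word. We write $w\cdot I=wB_j$, where $w_j$ is the rightmost letter of $w$ in $I$. This move deletes the rightmost place occupied by $I$, creates a place at the front, and moves only letters of $I$. If $w$ has no letter in $I$ we set $w\cdot I=w$.

A maximal element $x$ is never displaced. We may therefore erase it right after its insertion, without any effect on the relative order of the other letters then or later. Inserting and erasing $x$ turns $w$ into $w\cdot I$, where $I$ is the set of elements smaller than $x$. If $w$ has a letter in $I$, then $w\leftarrow x$ and $w\cdot I$ begin with the same letter. In the next two lemmas we treat all tops and leaves in this way.

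When $I$ contains all letters of $w$ we write $w\rho$ for $w\cdot I$. On the linear extensions of $N$ the map $\rho$ has a {\it short cycle} and a {\it long cycle}:
\begin{equation}
\label{cycles}
abcd\mapsto badc\mapsto abcd,\qquad abdc\mapsto acbd\mapsto bacd\mapsto abdc.
\end{equation}
A uniformly random linear extension of $N$ begins with $b$ with probability $\frac25$. The next lemma shows that insertion produces the slightly larger value $\frac{29}{72}=\frac25+\frac1{360}$. The tops cannot remove this bias, because they preserve the two cycles.

\begin{lem}
\label{alpha}
Let $N^+$ be the poset consisting of $N$ and $k$ tops. Let $u$ be uniformly random among the labelings of $N^+$ that end with a given top, and let $\alpha_k$ be the probability that $h(u)=b$. Then $\alpha_k\to\frac{29}{72}$ as $k\to\infty$.
\end{lem}

{\it Proof.} Let $v_1,v_2,v_3,v_4$ be the elements of $N$ in the order in which they occur in $u$. They divide the first $k-1$ tops of $u$ into groups of sizes $g_0,\dots,g_4$, where the group of size $g_i$ follows $v_i$. The order $v_1v_2v_3v_4$ is uniform. Independently of it, $(g_1,\dots,g_4)$ is uniform among the nonnegative integer vectors with sum at most $k-1$. Its reduction modulo $6$ therefore tends to the uniform distribution.

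The second column of the following table lists all linear extensions of $N\setminus\{v_4\}$. In each row they form a single cycle of $\rho$. The third column shows the results of inserting $v_4$, with the members of the long cycle underlined.
$$\begin{array}{c|l|l}
v_4 & w & w\leftarrow v_4\\ \hline
a & bcd,\ bdc,\ cbd & abcd,\ \underline{abdc},\ \underline{acbd}\\
b & acd,\ adc & \underline{bacd},\ badc\\
c & abd,\ bad & \underline{acbd},\ abcd\\
d & abc,\ acb,\ bac & badc,\ \underline{bacd},\ \underline{abdc}
\end{array}$$
In particular $\rho^6$ fixes every sorted word in the letters of $N$. So $h(u)$ depends on the $g_i$ only modulo $6$, and in the limit we may take these residues independent and uniform.

The $g_3$ tops after $v_3$ then make the word uniform on the linear extensions of $N\setminus\{v_4\}$. Hence the insertion of $v_4$ leads to the long cycle with probability
$$\frac14\Bigl(\frac23+\frac12+\frac12+\frac23\Bigr)=\frac7{12}.$$
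The last $g_4+1$ tops make the word uniform within its cycle. Each cycle contains exactly one word beginning with $b$, so $\alpha_k\to\frac7{12}\cdot\frac13+\frac5{12}\cdot\frac12=\frac{29}{72}$. \qed

\medskip

In the presence of a root the word can pass from one cycle to the other, and the bias is forgotten.

\begin{lem}
\label{beta}
Fix $K$ and $\ell$. Let $u$ be uniformly random among the labelings of a single block that end with a given top of $N_1$, and let $\beta_k$ be the probability that $h(u)=a_1$. Then $\beta_k\to\beta(K,\ell)$ as $k\to\infty$.
\end{lem}

{\it Proof.} Let $Q=\{y\}\cup N_1\cup\dots\cup N_K$ and $q=|Q|$. A leaf acts by the ideal $I_0=\{y\}$, and a top of $N_s$ acts by the ideal $I_s=\{y\}\cup N_s$. Give $I_0$ the weight $\ell$ and each of $I_1,\dots,I_K$ the weight $1$. We consider the Markov chain $w\mapsto w\cdot I$ on the linear extensions of $Q$, where $I$ is chosen with probability proportional to its weight.

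\smallskip

{\it A stationary measure.} For $A\subseteq Q$ let $r(A)$ be the total weight of those of $I_0,\dots,I_K$ that are not contained in $A$. Then $r(\emptyset)=K+\ell$, $r(Q)=0$, and $r(A)>0$ for $A\ne Q$. We claim that
$$\pi(w)=\prod_{i=0}^{q-1}\frac1{r(\{w_1,\dots,w_i\})}$$
is stationary. This product form is known. It is an instance of the formula of Comte and Dorsman for closed pass-and-swap queues \cite[Theorem~4]{CD}, and for the promotion Markov chain it goes back to \cite{AKS}. We include the verification.

Fix $w$. If the rightmost letter of $I$ in a linear extension $v$ has position $j$, then $v\cdot I=w$ if and only if $v=wF_j$. Let $p_i$ and $p'_i$ be the values of $r$ on the sets of the first $i$ letters of $w$ and of $wF_q$, respectively. Only $\tau_i$ can change the set of the first $i$ letters. The corresponding value for $wF_j$ is therefore $p_i'$ if $i<j$ and $p_i$ if $i\ge j$. It follows that the ideals whose rightmost letter in $wF_j$ has position $j$ have total weight $p'_{j-1}-p_j$. Since $p_q=0$, the following sum telescopes:
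\begin{align*}
\sum_{j=1}^q\pi(wF_j)\,(p'_{j-1}-p_j)
&=\sum_{j=1}^q\frac{p'_{j-1}-p_j}{p'_0\cdots p'_{j-1}\,p_j\cdots p_{q-1}}\\
&=\frac1{p_1\cdots p_{q-1}}=(K+\ell)\,\pi(w).
\end{align*}
This proves the claim.

\smallskip

{\it Convergence.} Let $1\le s\le K$ and suppose that the subword on $I_s$ is $y\omega$. The three moves $I_s,I_s,I_0$ act on this subword as follows, where we omit the index $s$:
$$\begin{array}{ccccccc}
yabcd&\mapsto&ybadc&\mapsto&aybcd&\mapsto&yabcd,\\
ybadc&\mapsto&aybcd&\mapsto&yabdc&\mapsto&yabdc,\\
yabdc&\mapsto&aycbd&\mapsto&yabcd&\mapsto&yabcd,\\
yacbd&\mapsto&ybacd&\mapsto&aybdc&\mapsto&yabdc,\\
ybacd&\mapsto&aybdc&\mapsto&acybd&\mapsto&yacbd.
\end{array}$$
Let $R_s$ consist of the move $I_0$, which brings $y$ to the front, followed by three repetitions of $I_s,I_s,I_0$. By the table, $R_s$ turns every subword on $I_s$ into $ya_sb_sc_sd_s$. It also deletes the rightmost place of $I_s$ six times, so that none of the five original places of $I_s$ survives. Hence the resulting word begins with $ya_sb_sc_sd_s$, and the remaining letters keep their relative order. Consequently the concatenation $R$ of $R_1,\dots,R_K$ maps all linear extensions of $Q$ to one and the same word.

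Now fix $J$ and consider the $J$ letters of $u$ that precede the last one. As $k\to\infty$, the probability that one of them lies in $Q$ tends to $0$, and their moves converge in distribution to $J$ independent steps of the chain. As $J\to\infty$, these steps contain $R$ as a consecutive subsequence with probability tending to $1$. When they do, the outcome does not depend on the initial word, so it agrees with the outcome of the same steps from a stationary start. Thus the distribution of the word on $Q$ just before the last insertion converges to the normalization of $\pi$.

\smallskip

{\it The limit.} Let $\omega$ be the subword on $N_1$ just before the last insertion. Since $y$ stands to the left of $b_1$, it is displaced only if $b_1$ is. Hence $h(u)=a_1$ if and only if $\omega\rho$ begins with $a$. By (\ref{cycles}) this means $\omega\in\{badc,bacd,abdc\}$. In these three words $b$ has the positions $1,1,2$. In the other two, $abcd$ and $acbd$, it has the positions $2,3$.

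Taking the differences of consecutive coordinates as new variables, we get
$$\pi(w)=\int_{0<\xi_{w_1}<\dots<\xi_{w_q}}\exp\Bigl(-\ell\xi_y-\sum_{s=1}^K\max_{v\in N_s}\xi_v\Bigr)\prod_{v\in Q}d\xi_v.$$
We sum this over all $w$ with prescribed subwords on $N_1,\dots,N_K$, and we fix $\xi_y=\xi$. The remaining integral is a product over the $K$ copies. If $b_s$ has position $j$ in the subword on $N_s$, then the factor of $N_s$ is
$$\int_{0<\eta_1<\dots<\eta_4,\ \eta_j>\xi}e^{-\eta_4}\,d\eta_1\cdots d\eta_4=e^{-\xi}\sum_{i=0}^{j-1}\frac{\xi^i}{i!}.$$
The sum of these factors over $j=1,1,2,2,3$ is $G(\xi)$, and the sum over $j=1,1,2$ is $H(\xi)$. So the total mass of $\pi$ is the denominator of $\beta(K,\ell)$, and the mass of the event $h(u)=a_1$ is its numerator. \qed

\medskip

{\it Proof of Theorem~\ref{est}.} Set $\gamma_k=\alpha_k+\beta_k-1$. By Lemmas~\ref{alpha} and~\ref{beta} this sequence has the stated limit.

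For distinct $x,v\in P$ let $u$ be uniformly random among the labelings of $P\setminus\{v\}$ that end with $x$, and let $p(x,v)$ be the probability that $h(u)>v$. By Lemma~\ref{fb},
\begin{equation}
\label{sum}
\frac{t(P)}{(n-2)!}\ge\sum_{x\ne v}p(x,v).
\end{equation}
We keep three kinds of terms.

First let $x$ be a leaf and $v$ the element it covers. Then $x$ is minimal in $P\setminus\{v\}$, so $h(u)=x$ and $p(x,v)=1$. There are $M+m\ell k$ such terms.

Next let $x$ be a top and $v=z$. The poset $P\setminus\{z\}$ is the disjoint union of the blocks and $M$ isolated elements, and an insertion displaces only letters of the same component. So $h(u)$ can be computed from the subword of $u$ on the block of $x$, which is distributed as in Lemma~\ref{beta}. As every $a_s$ is greater than $z$, we have $p(x,z)\ge\beta_k$.

Finally let $x$ be a top and let $v=y$ be the root of its block. We claim that
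\begin{equation}
\label{root}
p(x,y)\ge\alpha_k-\frac{(k+3)^2}{M+mK}.
\end{equation}
Let $S$ consist of the copy $\{a,b,c,d\}$ of $N$ below $x$ and its $k$ tops, so that $S$ is isomorphic to $N^+$. In $P\setminus\{y\}$ the only element outside $S$ that is comparable with an element of $S$ is $z$. Let $Z$ be the set of the $M+mK-1$ elements outside $S$ that cover $z$. Each of them has $z$ as its only smaller element.

Call $u$ {\it separated} if a letter of $Z$ occurs between any two successive letters of $S$. The letters of $Z$ fall into the $k+4$ gaps preceding the letters of $S$, and each gap receives none of them with probability $(k+3)/(k+3+|Z|)$. Only $k+3$ of the gaps matter. Hence $u$ fails to be separated with probability at most $(k+3)^2/(M+mK)$.

Suppose that $u$ is separated, and follow the computation of $\bj(u)$. The insertion of a letter outside $S$ displaces no letter of $S$, and it can move $z$ only to the front. Whenever a letter of $S$ is about to be inserted, $z$ is either absent or to the left of all letters of $S$ that are present. For the first letter of $S$ this is trivial. For a later one, suppose that $z$ is present. If $z$ was inserted after the preceding letter of $S$, then it was put at the front at that time. Otherwise it has since been moved to the front by a letter of $Z$.

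Consequently the insertion of a letter of $S$ displaces the same letters of $S$ as it would in the poset $S$ alone. The last moving letter of $S$ takes the place of $z$ if $z$ is present and smaller than it, and otherwise it goes to the front. In both cases it becomes the leftmost letter of $S$. By induction, the subword on $S$ evolves exactly as in the computation of $\bj(u|_S)$, where $u|_S$ is the subword of $u$ on $S$.

Since $b$ is not greater than $z$, it follows that $h(u|_S)=b$ implies $h(u)=b>y$ for separated $u$. The word $u|_S$ is distributed as in Lemma~\ref{alpha}, and this proves (\ref{root}).

There are $mKk$ tops, so (\ref{sum}) gives
$$\frac{t(P)}{(n-2)!}\ge M+m\ell k+mKk\Bigl(1+\gamma_k-\frac{(k+3)^2}{M+mK}\Bigr).$$
By (\ref{size}) we have $M+m\ell k+mKk=n-1-m(4K+1)$, and the theorem follows. \qed

\begin{cor}
\label{main}
Let $\varepsilon>0$. The following statements hold for all sufficiently large $n$.
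\begin{itemize}
\item[(a)] There is a connected $n$-element poset $P$ with exactly two minimal elements and $t(P)>(n-1)!$.
\item[(b)] There is a connected $n$-element poset $P$ with
$$t(P)>\Bigl(\frac{361}{360}-\varepsilon\Bigr)(n-1)!.$$
\end{itemize}
\end{cor}

{\it Proof.} For (a) take $K=m=1$ and $\ell=99$. Then
$$\beta(1,99)=\frac{3\cdot100^{-1}+100^{-2}}{5\cdot100^{-1}+3\cdot100^{-2}+100^{-3}}=\frac{30100}{50301}>\frac{43}{72},$$
because $30100\cdot72=2167200$ and $43\cdot50301=2162943$. So we can fix $k$ with $k\gamma_k>6$. For every $M\ge k(k+3)^2$, Theorem~\ref{est} gives $t(P)/(n-2)!>n-1$. As $M$ varies we obtain every large $n$.

For (b) take $\ell=1$. The number $\beta(K,1)$ is the mean of the bounded continuous function $H/G$ with respect to the probability density proportional to $e^{-\xi}G(\xi)^K$ on $[0,\infty)$. Since $G$ is strictly decreasing, this density concentrates at $0$ as $K\to\infty$. Thus
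$$\lim_{K\to\infty}\beta(K,1)-\frac{43}{72}=\frac35-\frac{43}{72}=\frac1{360}.$$
Let $D=1+4K+(K+1)k$ be the size of a block, and let $\delta=(Kk\gamma_k-4K-1)/D$. As $k\to\infty$, $\delta$ tends to $\frac K{K+1}\bigl(\beta(K,1)-\frac{43}{72}\bigr)$. We can therefore fix first $K$ and then $k$ so that $\delta>\frac1{360}-\varepsilon$.

Given $n$, write $n-1=mD+M$ with $0\le M<D$. By Theorem~\ref{est} the poset $P=P(K,1,k;m,M)$ satisfies
$$\frac{t(P)}{(n-1)!}\ge1+\frac{mD\delta-k(k+3)^2}{n-1},$$
and the right-hand side tends to $1+\delta$ as $n\to\infty$. \qed

\medskip

The number of minimal elements in (a) is the least possible, since a unique minimal element forces $t(P)=(n-1)!$. We do not know the size of the smallest counterexample, nor whether $t(P)/(n-1)!$ is bounded.

\begin{thebibliography}{9}

\bibitem{AKS} A. Ayyer, S. Klee and A. Schilling, Combinatorial Markov chains on linear extensions, {\it J. Algebraic Combin.} {\bf 39} (2014), 853--881.

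\bibitem{B} M. Bayer, H. Chau, M. Denker, O. Goff, J. Kimble, Y.-L. Lee and J. Liang, Promotion, tangled labelings, and sorting generating functions, arXiv:2411.12034.

\bibitem{CD} C. Comte and J.-P. Dorsman, Pass-and-swap queues, {\it Queueing Syst.} {\bf 98} (2021), 275--331; arXiv:2009.12299.

\bibitem{DK} C. Defant and N. Kravitz, Promotion sorting, {\it Order} {\bf 40} (2023), 199--216; arXiv:2005.07187.

\bibitem{F} I. Fischer, A symmetry theorem on a modified jeu de taquin, {\it European J. Combin.} {\bf 23} (2002), 929--936.

\bibitem{H} E. Hodges, On promotion and quasi-tangled labelings of posets, arXiv:2208.08665.

\bibitem{S} R. P. Stanley, Promotion and evacuation, {\it Electron. J. Combin.} {\bf 16}(2) (2009), \#R9.

\end{thebibliography}

\end{document}
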